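\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}{Fact}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Temperature Programming Without Scaling:\\ Exactly Which Shapes a Fixed Tile Set Can Assemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which families of shapes a fixed tile set can build, at their true size, in the multiple temperature model of self-assembly. Kao and Schweller (SODA 2006) asked whether one tile set can be programmed by temperature changes to assemble every finite shape. Summers (\emph{Algorithmica}, 2012) showed that long lines make this impossible, and gave a tile set that assembles every shape after scaling it by a factor of 22. We show that scaling is almost never needed. We exhibit one tile set that uniquely assembles, with no scaling, every shape $X$ that contains a cycle of more than four cells. The rest of $X$ is arbitrary and may, for instance, consist of long branching paths of width one. The temperatures come from a fixed finite set, and their number is $O(|X|)$, which is optimal in the worst case. The same tile set assembles every shape other than a straight line up to one extra tile. We then identify the exact obstruction. A family of shapes is assembled by some finite tile set if and only if each of its members has a cell from which only a bounded number of cells can be reached along bridges.
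\end{abstract}

\section{Introduction}

In tile self-assembly, a structure builds itself from square tiles that stick to each other according to the glues on their sides. The standard model is Winfree's abstract Tile Assembly Model (aTAM) \cite{Winf98}. Growth starts from a seed, and a tile attaches whenever its bonds to the existing assembly add up to a threshold called the temperature. The usual measure of cost is the number of tile types. Almost all $N\times N$ squares need $\Theta(\log N/\log\log N)$ of them \cite{RotWin00,ACGH01}. For general shapes, Soloveichik and Winfree \cite{SolWin07} showed that the cost is governed by Kolmogorov complexity, provided that the shape may be scaled up by an unrestricted factor.

Scaling gives up the resolution that makes molecular assembly attractive, and much later work has tried to reduce it by strengthening the model. The bound of \cite{SolWin07} has been met at logarithmic scale with an enzyme that dissolves tiles \cite{DPSS11}, and at scale 24 with repulsive glues \cite{LSW}. A second line of work keeps the tile set fixed and supplies the target in another way. The target can be given by a schedule for mixing test tubes \cite{Staged}, by tile concentrations \cite{Doty10}, or by the value of a large temperature in the presence of a repulsive glue \cite{CLSW18}.

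The \emph{multiple temperature model} of Aggarwal et al.\ \cite{AGKS05} offers a particularly weak form of control. There is one test tube, all tile types are present at all times, all glues attract, and the experimenter can only raise and lower the temperature. Kao and Schweller \cite{KS07} showed that this suffices to build every large square from one tile set, and they asked whether one tile set can build every shape. Summers \cite{Sum12} answered in the negative: no tile set builds all straight lines. He also gave two universal tile sets for \emph{scaled} shapes. The first uses temperature sequences of Kolmogorov-optimal length at an unbounded scale, and the second uses $O(|X|)$ temperatures at scale 22. Patitz and Rogers \cite{PR25} recently obtained analogous constructions in a model based on experiments with blocked tiles. These results leave open whether the line is a typical obstacle or an exceptional one.

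In this paper we show that it is exceptional, and we find all the exceptions. Our first result (Theorem~\ref{thm:main}) is a single tile set that uniquely assembles, \emph{at scale 1}, every shape containing a cycle of more than four cells. The seed is one of four tile types, and the temperature sequence has length $O(|X|)$. This covers all but an exponentially small fraction of the shapes of each size. It also comes within one tile of every shape that is not a straight line, and within two tiles of every line. Thus a line of length $n$ needs $\Omega(n)$ tile types, but the same line with two extra cells at one end needs $O(1)$.

Our second result (Theorem~\ref{thm:classification}) is a complete classification. A \emph{bridge} of a shape is an edge of its grid graph that lies on no cycle. Let $b(X)$ be the minimum, over all cells $x$ of $X$, of the number of cells that can be reached from $x$ along bridges. We prove that
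\begin{center}
\emph{one finite tile set assembles all the shapes in a family if and only if $b$ is bounded on that family.}
\end{center}

Bridges are the difficulty. A bridge must be held by one bond that is as strong as the final temperature, and such a glue can recruit a tile by itself. With a fixed tile set the same glue must be reused many times, which threatens unbounded growth. We use temporary tiles to keep each of these glues covered until the right tile is the only one that can respond. This fails only for the bridges that can be reached from the seed before any cover is in place, and $b(X)$ counts what those bridges lead to.

We build on several earlier ideas. Melting away a scaffold goes back to \cite{AGKS05}. Letting a weakly bound tile block a stronger one until the temperature rises is the principle of the bit-flip gadget of \cite{KS07}, which also uses weak bonds to stabilize finished parts. Steering growth along a Hamiltonian path of blocks is from \cite{Sum12}. Our lower bound extends the pumping argument for lines in \cite{Sum12}; repetition arguments for trees at one temperature appear in \cite{ACGHKMR02}. We make no attempt to keep constants small, and ours are far too large for any practical use.

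Section 2 fixes the model and proves a lemma that we use to verify every temperature phase. Section 3 gives the construction. Section 4 proves the lower bound and the classification. Section 5 lists open questions.

\section{Preliminaries}

We call the points of $\Z^2$ \emph{cells}, and we view every set of cells as a graph in which cells at distance 1 are adjacent. A \emph{shape} is a finite, nonempty, connected set of cells. The \emph{bridge tree} of a cell $x$ of a shape $X$ is the set of cells joined to $x$ by a path of bridges, including $x$ itself. So $b(X)$ is the size of a smallest bridge tree. A cell $x\in X$ is \emph{loose} if it has at least two neighbors in $X$ and $X-\{x\}$ is connected.

\subsection{The Abstract Tile Assembly Model}

A \emph{glue} is a label together with a nonnegative integer strength. The \emph{null} glue has strength 0. A \emph{tile type} is a unit square with a glue on each side, and it may not be rotated. An \emph{assembly} is a partial function from $\Z^2$ to a finite set $T$ of tile types. Two adjacent tiles \emph{bind} if their abutting glues are equal, and the bond then has the strength of that glue. An assembly is \emph{$\tau$-stable} if every partition of it into two nonempty parts breaks bonds of total strength at least $\tau$. See \cite{Winf98,RotWin00} for more discussion.

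A glue on a side of a tile \emph{faces} the adjacent cell on that side. We say that it \emph{names} a tile type $t$ if $t$ is the only type in $T$ that would bind to it from that cell. This is not symmetric: the same glue on $t$ may be able to bind to many types.

\subsection{The Multiple Temperature Model}

A system is a triple $\mathcal T=(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$, where $\sigma$ is a single seed tile at the origin and the $\tau_i$ are positive integers. Assembly starts from $\sigma$ and runs in $k$ phases. In phase $i$, steps of the following two kinds occur in any order.
\begin{enumerate}
\item A tile is \emph{added} at an empty cell where it binds with total strength at least $\tau_i$.
\item A nonempty set of tiles that does not contain the seed is \emph{deleted}, provided that its bonds to the other tiles have total strength less than $\tau_i$.
\end{enumerate}
The phase finishes when no step is possible. The assembly at the end of the last phase is \emph{terminal}.

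We say that $\mathcal T$ \emph{produces} $X$ if every finite sequence of steps can be extended to one that finishes all phases, and every terminal assembly has domain $X$. It \emph{uniquely produces} $X$ if, in addition, there is no infinite sequence of steps and there is only one terminal assembly. Our constructions satisfy the stronger notion, which is that of \cite{KS07}, and our lower bound assumes only the weaker one. The notion used in \cite{Sum12} lies between them. A tile set \emph{(uniquely) assembles} $X$ if some choice of seed type and temperature sequence (uniquely) produces a translate of $X$.

For convenience we use finitely many rational strengths and temperatures. Multiplying them by a common denominator gives an equivalent system with integer values.

The next lemma handles a phase in which melting and growth are interleaved. Suppose that a phase at temperature $\tau$ starts from an assembly divided into two parts $\kappa$ and $\delta$, where $\kappa$ is $\tau$-stable and contains the seed. Let $\beta$ be a finite assembly that extends $\kappa$; it may use cells that $\delta$ occupies. The \emph{closure} of $\kappa$ in $\beta$ is obtained from $\kappa$ by adding tiles of $\beta$ at temperature $\tau$ for as long as possible. It does not depend on the order of the additions. Call an assembly \emph{regular} if it is reachable in this phase by adding only tiles of $\beta$ and deleting only tiles of $\delta$.

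\begin{lemma}\label{lem:phase}
Suppose that the following hold in every regular assembly.
\begin{enumerate}
\item[(a)] Every tile that can be added is a tile of $\beta$, and it binds with strength at least $\tau$ even if the tiles of $\delta$ are ignored.
\item[(b)] If any tiles of $\delta$ remain, then one of them is bound with total strength less than $\tau$.
\end{enumerate}
Then the phase always finishes, and its result is the closure of $\kappa$ in $\beta$.
\end{lemma}

\begin{proof}
We claim that every reachable assembly is regular, and that its part $\gamma$ consisting of $\kappa$ and the added tiles is $\tau$-stable. Additions preserve this by (a). A deleted set cannot meet $\gamma$, because it misses the seed and so would cut $\gamma$. This proves the claim. Each step now adds a tile of $\beta$ or deletes tiles of $\delta$, so there are finitely many steps. At the end $\delta$ is gone by (b), and no tile of $\beta$ can be added to $\gamma$. By (a), $\gamma$ is the closure.
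\end{proof}

\section{Self-Assembly of Unscaled Shapes with $O(1)$ Tile Types}

We first show that a tile set which hard-codes a suitable small piece around the seed can be programmed to build the rest of a shape. In Section~\ref{sec:cycle} we show that this piece can nearly always be a single cell.

\subsection{Shapes Built Around a Core}

Let $Z$ be a shape, let $B$ be its bounding box, and let $O$ be the infinite component of $\Z^2-Z$. A \emph{core} consists of $Z$ and the following data.
\begin{itemize}
\item A set of \emph{marked} edges from $Z$ to $O$, no two of which have the same end in $O$. One designated marked edge leaves $B$ to the west and another leaves $B$ to the east. Their ends in $O$ are the two \emph{anchors}.
\item A \emph{port}, which is an edge from $Z$ to a cell $q\in O$ that is not an end of a marked edge. We require a path in $O$ that starts at $q$, ends in the row just above $B$, and lies in $B$ except for its last cell.
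\end{itemize}
Put $c=10^6|Z|$. A shape $X\supseteq Z$ \emph{fits} the core if every component of $X-Z$
\begin{enumerate}
\item[(F1)] contains the ends of at least two marked edges, and
\item[(F2)] contains an anchor or has more than $c^2$ cells.
\end{enumerate}
The main example is the \emph{unit core}. Here $Z$ is one cell, its west, south and east edges are marked, and its north edge is the port.

\begin{theorem}\label{thm:core}
For every core there are a finite tile set $T$, a seed type and a finite set of temperatures with the following property. Every shape $X$ that fits the core is uniquely produced, up to translation, by a sequence of $O(|X|)$ of these temperatures.
\end{theorem}

Informally, the construction has four stages. First, at a high temperature, the seed builds $Z$ and surrounds it with a \emph{guard} that covers the glues on the marked edges. Second, at very low temperatures, the area of $X$ is covered by large \emph{placeholders}, one after another. Each contains a \emph{dial}, a ring of 24 tiles that the temperature turns in order to select the next placeholder. Third, the placeholders are melted in four rounds and replaced by the tiles of $X$, together with \emph{fillers} that hold these tiles in position. Fourth, the guard and then the fillers are melted.

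Two points make this work. The dial reads a symbol from an arbitrarily large alphabet in a fixed amount of space, so a placeholder can receive a full description of its surroundings. Also, the replacement proceeds in a bounded number of rounds, so the chains of tiles that name one another have bounded length, and finitely many names suffice. The proof of Theorem~\ref{thm:core} takes up the next two subsections.

\subsection{The Tile Set}

Fix the core. We describe the tiles used for one shape $X$ that fits it, and we let $T$ consist of all types used for any such $X$. Put
\[
v=\tfrac1{1000},\qquad h_j=5^{j+1}v\quad(1\le j\le 5).
\]
Thus $h_1=25v$, $h_{j+1}=5h_j$ and $h_5<27$. There are two general-purpose glues: the \emph{tack}, of strength $v$, and the \emph{mark}, of strength 100. Glues of different kinds always have different labels, and every side not mentioned below has the null glue.

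\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=.85]
\fill[gray!30] (2,2.7) rectangle (2.6,4);
\fill (2.2,2.25) rectangle (2.4,2.7);
\draw (0,0) rectangle (4,4);
\draw (2,0)--(2,4) (2.6,2)--(2.6,4) (0,2)--(6,2)--(6,4)--(4,4);
\draw (3.5,2.92) rectangle (4,3.08);
\node at (1,3.3) {$W$}; \node at (1,2.6) {\small rank 4};
\node at (2.3,4.3) {$S$}; \node at (2.3,3.4) {\small $P$};
\node at (3.3,3.5) {$R_1$}; \node at (3.3,2.45) {\small rank 1};
\node at (5,3.3) {$R_2$}; \node at (5,2.6) {\small rank 4};
\node at (3,1) {\small rank 2}; \node at (1,1) {\small rank 3};
\begin{scope}[shift={(8,1.3)}]
\draw[step=.8] (0,0) grid (4,1.6);
\draw[very thick] (4,0)--(0,0)--(0,1.6)--(4,1.6);
\node at (.4,.4) {0}; \node at (1.2,.4) {1}; \node at (2,.4) {$\cdots$};
\node at (2.8,.4) {10}; \node at (3.6,.4) {11};
\node at (.4,1.2) {23}; \node at (1.2,1.2) {22}; \node at (2,1.2) {$\cdots$};
\node at (2.8,1.2) {13}; \node at (3.6,1.2) {12};
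\draw[->] (4,1.2)--(4.5,1.2) node[right] {\small entry edge};
\end{scope}
\end{tikzpicture}
\caption{\small Left: the regions near the seed, not to scale, with $Z$ in black and the slot of $R_1$ outlined. Right: the cells of a slot. The mouth consists of cells 11 and 12.}
\label{fig:layout}
\end{figure}

\paragraph{Regions.}
Let $S$ be the rectangle that has the columns of $B$ and one more on each side, and that has $c$ rows, starting one row below $B$. Divide the plane into $c\times c$ squares so that $S$ is the western part of one square $Q$. Group the squares into $2\times2$ \emph{groups} so that $Q$ is the northeast square of its group. In each group, give the northeast, southeast, southwest and northwest squares the \emph{ranks} 1, 2, 3 and 4. Keep only the groups that meet $X$ and the group just east of the one containing $Q$. Let $W$ be the square west of $Q$. See Figure~\ref{fig:layout}.

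As in \cite{Sum12}, the kept squares lie on a Hamiltonian cycle. To obtain one, take a spanning tree of the kept groups that joins the group of $Q$ to its eastern neighbor. Start with the 4-cycle in each group and, for each tree edge, replace the two facing cycle edges by two edges that cross between the groups. Follow the resulting cycle, starting at $Q$ and going east. Write $R_1=Q-S$, and write $R_2,\dots,R_n$ for the other squares in order. Then $n\le4|X|+4$. Since $R_n$ is adjacent to $Q$, it does not have rank 1.

We call $R_1,\dots,R_n$ the \emph{blocks}. A \emph{region} is a block or $S$. We give $R_1$ rank 1 and $S$ rank 5, so adjacent regions have different ranks. The edges between two adjacent regions form a \emph{seam}. A seam is \emph{long} unless it lies on the top or bottom side of $S$.

For $i<n$, the \emph{slot} of $R_i$ is a $2\times12$ rectangle in $R_i$ with one short side at the middle of the side facing $R_{i+1}$. Its cells are numbered cyclically as in Figure~\ref{fig:layout}, rotated as needed. Cells 11 and 12 form its \emph{mouth}, and the two seam edges at these cells are \emph{mouth edges}. The one at cell 12 is the \emph{entry edge} of $R_{i+1}$. The entry edge of $R_1$ is the lowest edge of its seam with $S$.

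The following seam edges are \emph{active}:
\begin{enumerate}
\item the first edge in each maximal run of consecutive edges of a seam that have both ends in $X$;
\item the seam edge at each of the two anchors;
\item one edge on each seam between two blocks, chosen not to be a mouth edge and not to touch a corner of either block.
\end{enumerate}
At most one of the two edges at any mouth is active. Finally, for each block $R_i$ of rank 1, choose as its \emph{trigger edge} an edge of its seam with $R_{i+1}$ that is neither active nor a mouth edge.

\paragraph{The core and the guard.}
There is one tile type for each cell of $Z$, and one of them is the seed. Each edge inside $Z$ has its own glue of strength 200. On each marked edge the tile of $Z$ carries a mark, and on the port it carries a glue of its own of strength 103.

The \emph{guard} has one tile type for each cell of the connected set $S\cap O$. The \emph{post} $P$ consists of the cells of $S$ above $B$ together with the path in the definition of the port. It is connected and contains neither anchor. Choose a spanning tree of $P$, extend it to a spanning tree of $S\cap O$, and root it at $q$. Each tree edge has its own glue, of strength 103 if the edge lies in $P$ and 101 otherwise. The root carries the port glue. On the boundary of $S$ the guard carries tacks, except on the entry edge of $R_1$, where it carries the entry glue defined below.

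\paragraph{Final tiles.}
There is a \emph{final tile} for each cell of each block, for each cell of $(X\cap S)-Z$, and for each anchor. A final tile at a cell outside $X$ is a \emph{filler}. Final tiles carry the following glues.
\begin{center}
\begin{tabular}{l|l}
edge & strength\\\hline
inside a region, with both ends in $X-Z$ & 200\\
any other edge of the boundary cycle of a block & 53\\
any other edge inside a block & 27\\
active, with both ends in $X$ & 200\\
any other active edge & 53\\
marked & 100 (a mark)\\
trigger edge, on the tile in the block of rank 1 & $h_2$
\end{tabular}
\end{center}
Every remaining side of a block's final tile that points out of the block carries a tack.

It remains to label the glues other than marks and tacks. We define the \emph{record} of a region by downward induction on its rank. The record lists the dimensions and rank of the region, the positions in it of the cells of $X$, the positions and strengths of its active edges, and the position of its trigger edge if it has one. For each active edge that leads to a region of higher rank, it also contains the record of that region and the position of the edge relative to it. Positions are measured from a corner of the region. Since there are five ranks, there are finitely many possible records.

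The glue on an edge $e$ inside a region $R$, or on the trigger edge $e$ of $R$, has the label (record of $R$, position of $e$). An active edge is labeled in the same way, with $R$ the region of higher rank. A final tile type is then determined by a record and a position, so there are finitely many of them. Moreover:
\begin{itemize}
\item[(N)] The glue of an edge inside a region names the final tile at the cell it faces. So does the glue of an active edge when it faces the region of higher rank, and so does a trigger glue when it faces the block of rank 1.
\end{itemize}

\paragraph{Placeholders.}
The \emph{placeholder} of $R_i$ fills all of $R_i$ except its slot. Its \emph{symbol} lists the dimensions and rank of $R_i$, the positions of its entry edge and its slot (if any), and, if $R_{i-1}$ has rank 1, the position and glue of the trigger edge of $R_{i-1}$. There are finitely many possible symbols. Number them $1,\dots,m$, and let $a_i$ be the number of the symbol of $R_i$. Note that $a_1$ does not depend on $X$.

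Each edge inside the placeholder has a glue labeled by $a_i$ and the position of the edge. Its strength is $h_j$, where $j$ is the rank of $R_i$. The entry edge carries an \emph{entry glue} of strength $5v$, labeled by $a_i$ and the direction in which the edge enters $R_i$. If $R_{i-1}$ has rank 1, the placeholder carries the trigger glue of $R_{i-1}$ on that block's trigger edge. The side that faces cell 0 from the closed end of the slot carries a \emph{start glue} of strength $5v$, labeled by the direction of the slot. All other outer sides, including those facing the slot, carry tacks.

\paragraph{Dials.}
There is a separate set of dial tiles for each of the four directions of a slot. Put $N=24m+12$ and $\varepsilon=v/(N+24)$. The types are $d_0,\dots,d_{N+23}$, and $d_r$ is meant for cell $r\bmod24$.
\begin{itemize}
\item The tiles $d_r$ and $d_{r+1}$ share a \emph{chain glue} of their own. Its strength is $5v$ if $r=0$ and $20v+r\varepsilon$ otherwise.
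\item Every $d_r$ has a tack toward the adjacent long wall of the slot. The tiles for cell 11 have a second tack on their mouth edge.
\item The tile $d_0$ has the start glue.
\item For $1\le a\le m$, the tile $d_{24a+12}$ has on its mouth edge the entry glue labeled by $a$ and the direction of the slot.
\end{itemize}
Let $D_r$ be the ring of tiles $d_r,\dots,d_{r+23}$. For $1\le r\le N$ put $t_r=21v+r\varepsilon$, so that $21v<t_r<22v$.

This completes the definition of the finite set $T$. We record four facts about it.

\begin{fact}\label{fact:tacks}
Suppose that each of the two regions at a long seam holds its placeholder, the final tiles of a block, or the guard. Then the tacks across the seam have total strength more than 106. For a seam of $S$, this holds even if we count only the tiles of the post.
\end{fact}

\begin{proof}
The seam, or its part above $B$, has at least $c-|Z|-2$ edges. At most half of them, rounded up, are active by rule 1. At most five others are active edges, mouth edges, entry edges or trigger edges. More than $c/3$ edges remain. Each has a tack on both sides, and $cv/3>106$.
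\end{proof}

\begin{fact}\label{fact:block}
The final tiles of a block form a 106-stable assembly.
\end{fact}

\begin{proof}
A cut that separates two boundary cells crosses the boundary cycle twice, and $2\cdot53=106$. In any other cut one side consists of interior cells. At least four edges leave that side, and $4\cdot27>106$.
\end{proof}

\begin{fact}\label{fact:connected}
For $1\le j\le4$, the regions of rank other than $j$ are connected through long seams.
\end{fact}

\begin{proof}
First treat $Q$ as one square. The three remaining squares of each group are connected. Two adjacent groups touch in two pairs of squares, and these four squares have different ranks, so one pair remains. If $j\ne1$, then $S$ and $R_1$ share a long seam, and each neighbor of $Q$ shares a long seam with one of them. If $j=1$, then $S$ shares a long seam with $W$.
\end{proof}

\begin{fact}\label{fact:strong}
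The final tiles on each component of $X-Z$ are connected by bonds of strength 200.
\end{fact}

\begin{proof}
Adjacent cells of $X-Z$ in the same region have such a bond. Adjacent cells in different regions are connected by following their run along the seam, crossing its first edge, and returning on the other side.
\end{proof}

\subsection{The Temperature Sequence}

The temperature sequence is
\[
101,\ 5v,\quad
\underbrace{t_1,t_2,\dots,t_{24a_i+12},\ 5v}_{\text{for } i=2,\dots,n},\quad
h_2,\ h_3,\ h_4,\ h_5,\quad 103,\ 105,\quad 200 .
\]
Its length is at most $9+n(N+1)=O(|X|)$. We apply Lemma~\ref{lem:phase} to each phase in turn.

\paragraph{Building the guard (temperature 101).}
Here $\delta$ is empty. Cells outside $S$ are faced only by tacks and one entry glue. No cell is faced by two marks, and one mark is too weak. So an added tile must match a glue inside $Z$, the port glue or a tree glue. Each of these names the intended tile and has strength at least 101. The result is $Z$ together with the guard. All marks are now covered, and they stay covered until the phase at temperature 103.

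\paragraph{Laying the placeholders (temperatures $5v$ and $t_r$).}
We show by induction that after the $i$th phase at temperature $5v$, the assembly consists of
\begin{itemize}
\item $Z$, the guard and the placeholders of $R_1,\dots,R_i$, which we call the \emph{frame};
\item a \emph{locked} dial $D_{24a_{l+1}+12}$ in the slot of $R_l$, for each $l<i$; and
\item the dial $D_0$ in the slot of $R_i$, if $i<n$.
\end{itemize}
The frame is $25v$-stable by Fact~\ref{fact:tacks}.

Suppose that a slot holds a chain of 23 or 24 consecutive dial tiles beginning with $d_r$, where $r\ge1$. Consider the strength needed to remove a nonempty set of these tiles. Removing the whole chain breaks at least 23 tacks. Removing a proper initial or final segment breaks a chain bond and a tack, which cost at least $21v+r\varepsilon=t_r$. Removing any other set breaks two chain bonds, which cost at least $40v$. In a locked dial, the first tile is at cell 12 and is bound to the next placeholder by the entry glue. The last tile is at cell 11 and is bound to that placeholder by its second tack. So in a locked dial every segment costs at least $22v$. Hence the frame and the locked dials together are $22v$-stable.

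Consider a phase at temperature $t_r$ that begins with $D_{r-1}$ in the newest slot, and let $\delta=\{d_{r-1}\}$. By the preceding paragraph, the rest of the assembly is $t_r$-stable. The tile $d_{r-1}$ is bound with strength $t_{r-1}$ if $r>1$ and $11v$ if $r=1$, so (b) holds. An empty cell outside the slot is faced by glues of total strength at most $8v$. Once the cell of $d_{r-1}$ is empty, it is faced by two chain glues, which name $d_{r-1}$ and $d_{r+23}$, and by other glues of total strength at most $8v$. The tile $d_{r-1}$ would bind no more strongly than before, while $d_{r+23}$ binds with strength $21v+(r+22)\varepsilon\ge t_r$. So (a) holds, and the phase turns $D_{r-1}$ into $D_r$.

Now consider the $i$th phase at temperature $5v$, with $\delta$ empty. Four tacks are too weak to add a tile. Initially the only other glue that faces an empty cell is the entry glue labeled $a_i$, which is on the guard if $i=1$ and on the newest dial otherwise. It names the first tile of the placeholder of $R_i$, and the inner glues of the placeholder name the others. Its trigger glue, if it has one, faces a tile of the placeholder of $R_{i-1}$. If $i<n$, its start glue names $d_0$, and the chain glues then add $d_1,\dots,d_{23}$ in order. The last chain glue faces $d_0$. No tile of $D_0$ has an entry glue, so growth stops. This completes the induction.

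\paragraph{Replacing the placeholders (temperatures $h_2,\dots,h_5$).}
For $1\le j\le4$, call the phase at temperature $h_{j+1}$ \emph{round $j$}. We show that after round $j$ the assembly consists of
\begin{itemize}
\item $Z$, the guard and the placeholders of rank greater than $j$;
\item the final tiles of all blocks of rank at most $j$; and
\item the final tiles in some slots of the other blocks, each such slot being joined by an active mouth edge to a block of rank at most $j$.
\end{itemize}
In round $j$, let $\delta$ consist of the placeholders of rank $j$ and, if $j=1$, all the dials. The remainder $\kappa$ is $h_{j+1}$-stable. Indeed, each of its placeholders, final blocks and filled slots is connected by bonds of at least this strength, as is $Z$ with the guard. The filled slots are held by their active edges, and the other parts are held together by Facts \ref{fact:tacks} and~\ref{fact:connected}. Let $\beta$ consist of $\kappa$ and the final tiles at all cells of blocks that $\kappa$ does not occupy.

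Call a glue \emph{heavy} if its strength exceeds $h_j$. Four glues that are not heavy have total strength less than $h_{j+1}$. No tile of $\delta$ has a heavy glue, so (b) holds. Also, every added tile must match a heavy glue, and every heavy glue that is present has strength at least $h_{j+1}$. To prove (a), it therefore suffices to show that a heavy glue facing an empty cell names the final tile of that cell. That cell is then in a block, because the guard covers the boundary of $S$.

The heavy glues of $Z$, the guard and the surviving placeholders all face tiles of $\kappa$, except for the trigger glues in round 1. These name final tiles by (N). For a heavy glue on a final tile, (N) applies except in two cases.
\begin{enumerate}
\item The glue is a trigger glue. It is heavy only in round 1, and then it faces a surviving placeholder.
\item The glue is on an active edge and faces a block of lower rank. If the tile lies in a block of rank at most $j$, then that lower block was completed in an earlier round. Otherwise the tile lies in a slot surrounded by a surviving placeholder. Final tiles can enter such a slot only across an active mouth edge, and there is only one. So the glue faces the final tile from which the slot was entered.
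\end{enumerate}
In both cases the glue faces an occupied cell. This proves (a).

The closure of $\kappa$ contains every block of rank $j$. For $j=1$, the block is entered across its trigger edge. For $j>1$, it is entered across an active edge from the block of rank $j-1$ in the same group. The inner glues then complete it. The only other cells available are slots, and a slot that is entered is filled. This proves the claim. After round 4, the assembly consists of $Z$, the guard and the final tiles of all blocks. The blocks together are 106-stable, by Fact~\ref{fact:block} and by Fact~\ref{fact:tacks} applied to consecutive blocks.

\paragraph{Removing the guard (temperatures 103 and 105).}
At temperature $\tau=103$, let $\delta$ be the part of the guard outside the post. At $\tau=105$, let $\delta$ be the post. In both phases let $\kappa$ be the rest of the assembly, and let $\beta$ consist of $\kappa$ and the final tiles at all cells of $S$ that $\kappa$ does not occupy.

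We check (a) and (b) for both phases together, counting the port as a tree edge. Two tree bonds have total strength more than $\tau$. So a deleted set of guard tiles contains all the remaining children of its members, and the remaining guard tiles always form a rooted subtree. A leaf of this subtree that belongs to $\delta$ is held only by its parent bond, of strength at most $\tau-2$, and by tacks. This gives (b).

An empty cell outside $S$ is faced only by tacks. An empty cell of $S$ is faced by at most the tree glue from its parent, one mark, some tacks, and glues that name its final tile. The tree glue is matched only by the former occupant of the cell, which would again be a leaf bound with strength less than $\tau$. A mark together with tacks has strength less than 103. So only the final tile can be added, and it forms no bond with the guard. This gives (a).

It remains to check that $\kappa$ is stable. At temperature 103, the tiles of $Z$ and the post are connected by bonds of strength at least 103, and the post is held to $W$ by Fact~\ref{fact:tacks}. In this phase both anchors receive their final tiles, since each binds with strength 100 to $Z$ and with strength at least 53 to a block. Any other tile added in this phase attaches by a bond of strength 200.

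At temperature 105, the two anchors give two disjoint connections between $Z$ and the blocks, each of strength at least 53. Cutting off an anchor costs at least 153. So $Z$, the anchors and the blocks form a 106-stable assembly. The other tiles of $\kappa$ are attached to it through bonds of strength 200, so $\kappa$ is 105-stable.

Since $|S|\le c^2$, condition (F2) says that every component of $X-Z$ contains an anchor or a cell of a block. By Fact~\ref{fact:strong}, the result of the phase at temperature 105 consists of $Z$ and all the final tiles.

\paragraph{Removing the fillers (temperature 200).}
Let $\delta$ be the set of fillers, and let $\kappa=\beta$ consist of the tiles on $X$. A cut of $\kappa$ of strength less than 200 splits neither $Z$ nor, by Fact~\ref{fact:strong}, a component of $X-Z$. So it separates some component from $Z$. By (F1) it then breaks two marks, which is impossible. Hence $\kappa$ is 200-stable.

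The glues facing a cell outside $X$ have total strength at most
\begin{center}
\begin{tabular}{l|l}
$4\cdot27=108$ & in the interior of a block,\\
$53+53+27+53=186$ & on the boundary of a block, away from the corners,\\
$53+53+2h_2$ & at a corner of a block,\\
$100+53$ & at an anchor,\\
$103+4v$ & anywhere else.
\end{tabular}
\end{center}
All of these are less than 200. So every filler can be deleted and no tile can be added. The phase finishes with $\kappa$, whose domain is $X$. Every phase finished with a uniquely determined result, and Theorem~\ref{thm:core} is proved. \qed

\subsection{One Cycle Is Enough}\label{sec:cycle}

A shape with a loose cell fits the unit core after a rotation. A shape with a cycle need not have a loose cell, but the next lemma shows that this can fail in only one way.

A \emph{pinwheel} of $X$ is a $2\times2$ square in $X$ each of whose four cells is an end of a bridge. If a bridge leaves a $2\times2$ square through one side, then the other cell along the outside of that side is not in $X$, since otherwise the bridge would lie on a 4-cycle. So the four bridges of a pinwheel leave through four different sides, and they are the only edges that leave it. Each cell of a pinwheel therefore has exactly one neighbor outside $X$. That neighbor is adjacent to the outer end of the bridge at an adjacent cell of the pinwheel.

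\begin{lemma}\label{lem:pinwheel}
If a shape $X$ has no loose cell, then every cycle of $X$ is a pinwheel.
\end{lemma}

\begin{proof}
Delete the bridges of $X$, and let $C$ be a component with more than one cell. Every cell of $C$ has at least two neighbors in $C$. Suppose that $x\in C$ has at most three neighbors in $X$ and is not an end of a bridge. Then each component of $X-\{x\}$ contains at least two of these neighbors, so there is only one component and $x$ is loose. Hence \emph{every cell of $C$ with a neighbor outside $X$ is an end of a bridge}.

Let $(0,0)$ be the leftmost cell in the top row of $C$. Then $(1,0)$ and $(0,-1)$ are in $C$. The cells $(0,1)$ and $(-1,0)$ are not in $C$, so a bridge joins $(0,0)$ to one of them. The two cases are mirror images, and we take it to be $(0,1)$.

Then $(1,1)\notin X$, so $(1,0)$ is an end of a bridge. This bridge cannot lead to $(1,-1)$, since it would lie on a 4-cycle, so it leads to $(2,0)$. The second neighbor of $(1,0)$ in $C$ must then be $(1,-1)$. Now $(2,-1)\notin X$, so $(1,-1)$ is an end of a bridge, which must lead to $(1,-2)$. Then $(0,-2)\notin X$, so $(0,-1)$ is an end of a bridge. These four cells form a pinwheel. Only bridges leave it, so it is all of $C$.
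\end{proof}

\begin{theorem}\label{thm:main}
There are a finite tile set $T$, four seed types and a finite set of temperatures with the following property. Every shape $X$ that has a loose cell is uniquely produced, up to translation, from one of these seeds by a sequence of $O(|X|)$ of these temperatures. In particular, this holds for every shape that contains a cycle of more than four cells.
\end{theorem}

\begin{proof}
Let $T$ be the union of the four rotations of the tile set that Theorem~\ref{thm:core} gives for the unit core, with disjoint glue labels. Let $x$ be a loose cell of $X$. After a rotation, at least two of the west, south and east neighbors of $x$ are in $X$. One of these two is an anchor, and $X-\{x\}$ is connected. So $X$ fits the unit core at $x$. The last sentence follows from Lemma~\ref{lem:pinwheel}.
\end{proof}

\begin{remark}
The length of the sequence is optimal in the worst case. For a fixed tile set, all temperatures above four times the largest glue strength act alike, so sequences of length at most $k$ produce at most $2^{O(k)}$ shapes. On the other hand, there are at least $2^{n-4}$ shapes with $n$ cells and a loose cell: attach a path of north and east steps to the northeast corner of a $2\times2$ square.
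\end{remark}

\begin{remark}
Madras's pattern theorem \cite[Theorem 2.1 and Proposition 3.1]{Madras} implies that, for any fixed finite set of cells, all but an exponentially small fraction of the shapes with $n$ cells contain a translate of it. A $2\times3$ rectangle contains a cycle of six cells. So Theorem~\ref{thm:main} applies to all but an exponentially small fraction of shapes. It also applies to every shape scaled by a factor of at least 2, since the leftmost cell in the top row of such a shape is loose.
\end{remark}

\begin{corollary}\label{cor:extra}
For every shape $X$ that is not a straight line, the tile set of Theorem~\ref{thm:main} uniquely assembles either $X$ or a shape obtained by adding one cell to $X$. For a line of at least two cells, two added cells suffice.
\end{corollary}

\begin{proof}
If a cell $x\notin X$ has two neighbors in $X$, then $x$ is a loose cell of $X\cup\{x\}$. If there is no such cell, then $X$ is a rectangle, since otherwise a maximal rectangle in $X$ could be extended by a whole row or column. A rectangle that is not a line has loose corners. For a line, add two cells alongside its first two cells. The added cells are loose.
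\end{proof}

\section{Impossibility of Self-Assembly When Every Bridge Tree Is Large}

The question of Kao and Schweller \cite{KS07} concerns the family of all shapes. In view of Theorem~\ref{thm:main}, the natural form of it is the following.

\begin{question}\label{q:families}
For which families of shapes does there exist a finite tile set that assembles every member of the family?
\end{question}

We first show that the seed must lie in a small bridge tree. For a line with the seed at one end, this is the impossibility result of \cite{Sum12}, apart from the constant.

\begin{theorem}\label{thm:lower}
If $(T,\sigma,\langle\tau_i\rangle_{i=0}^{k-1})$ produces $X$, then every path of bridges of $X$ that starts at the seed has at most $4|T|$ edges. Consequently $b(X)\le(8|T|+1)^2$.
\end{theorem}

\begin{proof}
We use the following observation. If a subassembly contains the seed and is $\tau$-stable, and if the current and all later temperatures are at most $\tau$, then none of its tiles is ever deleted.

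Fix a run that finishes all phases, with terminal assembly $\alpha$. Suppose that $x_0,x_1,\dots,x_l$ is a path of bridges that starts at the seed and has $l>4|T|$. Then there are indices $1\le p<r\le l$ with
\[
\alpha(x_p)=\alpha(x_r)\qquad\text{and}\qquad x_p-x_{p-1}=x_r-x_{r-1}.
\]
The bridge $x_{r-1}x_r$ divides $X$ into a \emph{near} side, which contains the seed, and a \emph{far} side. Let $s$ be the least strength of a bond of $\alpha$ on the first $r$ edges of the path. Since these edges are bridges and $\alpha$ is $\tau_{k-1}$-stable, we have $s\ge\tau_{k-1}$.

Let $\gamma$ be the assembly of our run at the end of the last phase whose temperature exceeds $s$, or the seed if there is no such phase. At least one phase follows, and all the remaining temperatures are at most $s$. By the observation, $\gamma$ is a subassembly of $\alpha$. It is stable at a temperature greater than $s$, so it does not cross the bridge of strength $s$. Hence $\gamma$ lies on the near side.

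We now continue from $\gamma$ in a different way. At the start of the next phase, add in order those tiles of $\alpha$ at $x_1,\dots,x_r$ that are missing. Put $\pi=r-p$, and define
\[
w_j=x_{p+j}\quad(0\le j\le\pi),\qquad w_{j+\pi}=w_j+(x_r-x_p)\quad(j\ge0).
\]
For $j=\pi+1,\pi+2,\dots$, add a tile of type $\alpha(w_{j\bmod\pi})$ at $w_j$, for as long as this cell is empty. Each new tile binds to its predecessor with strength at least $s$. So every addition is legal and the assembly stays $s$-stable. By the observation, all of these tiles are permanent. Every finite run can be finished, so all of them lie in $X$.

Since $X$ is finite, there is a first $j>\pi$ for which $w_j$ is already occupied. Suppose that $w_j=w_i$ with $\pi\le i<j$. Then $w_{j-\pi}=w_{i-\pi}$. This contradicts the choice of $j$ if $j-\pi>\pi$, and it contradicts the distinctness of $w_0,\dots,w_\pi$ otherwise. So $w_j$ is a cell of $\gamma$ or one of $x_0,\dots,x_{r-1}$, and it lies on the near side.

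Thus $w_\pi,\dots,w_j$ is a path in $X$ from the far side to the near side, and it visits $x_r$ only at its start. Its first edge must be the bridge, so $w_{\pi+1}=x_{r-1}$. But
\[
w_{\pi+1}-x_r=x_{p+1}-x_p\qquad\text{and}\qquad x_{r-1}-x_r=x_{p-1}-x_p .
\]
So $x_{p+1}=x_{p-1}$, which is a contradiction. Finally, the bridge tree of the seed lies within distance $4|T|$ of the seed, which gives the bound on $b(X)$.
\end{proof}

For a tree $X$ we have $b(X)=|X|$, so a fixed tile set assembles only finitely many trees. The restriction on cycle length in Theorem~\ref{thm:main} is also necessary. A pinwheel whose four bridges are extended to straight arms of length $l$ has $b(X)=l+1$, so no tile set assembles all of these shapes. We can now answer Question~\ref{q:families}.

\begin{theorem}\label{thm:classification}
For a family $\mathcal F$ of shapes, the following are equivalent.
\begin{enumerate}
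\item Some finite tile set assembles every shape in $\mathcal F$.
\item The function $b$ is bounded on $\mathcal F$.
\item Some finite tile set uniquely assembles every $X\in\mathcal F$, using $O(|X|)$ temperatures from a fixed finite set.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement 3 implies statement 1, and statement 1 implies statement 2 by Theorem~\ref{thm:lower}. Suppose that $b(X)\le b_0$ for all $X\in\mathcal F$. Theorem~\ref{thm:main} handles the shapes that have a loose cell. We show that each of the others either has size bounded in terms of $b_0$ or, after a rotation, fits a core of size bounded in terms of $b_0$. There are finitely many such shapes and cores up to translation. A single shape is uniquely assembled at temperature 1 by giving each cell its own tile type and each edge its own glue. So the union of finitely many tile sets with disjoint glue labels, obtained in this way and from Theorem~\ref{thm:core} and its rotations, will prove statement 3.

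Let $X$ have no loose cell, and let $Z_0$ be a bridge tree with at most $b_0$ cells. There are at most $4b_0$ components of $X-Z_0$. For each component $Y$, choose an edge from a cell $z_Y\in Z_0$ to $Y$. This edge is not a bridge, so by Lemma~\ref{lem:pinwheel} it lies on a pinwheel. Two distinct cells of $Z_0$ are separated by a bridge and cannot lie on a common cycle. So the other three cells of the pinwheel are in $Y$.

Start with $Z=Z_0$. While some component of $X-Z$ has at most $(10^6|Z|)^2$ cells, add it to $Z$. This happens at most $4b_0$ times, so the final size of $Z$ is bounded in terms of $b_0$. If $Z=X$, we are done. Otherwise every remaining component $Y$ satisfies (F2). It has more cells than the bounding box $B$ of $Z$, so it lies in the infinite component $O$ of $\Z^2-Z$. Mark the two edges of its pinwheel at $z_Y$. The marked edges have distinct ends in $O$, and (F1) holds.

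To choose the port, fix one remaining component $Y$, and let $q$ be the neighbor of $z_Y$ that is not in $X$. Then $q$ is adjacent to the outer end $u$ of the bridge at another cell $y$ of the pinwheel. Since $y\notin Z_0$ and $yu$ is a bridge, we have $u\notin Z_0$. So $u\in Y$, and therefore $q\in O$. Follow a path in $O$ from $q$ to its first cell outside $B$, and rotate so that this cell is in the row just above $B$. Take the edge from $z_Y$ to $q$ as the port.

Finally, mark an edge from $Z$ that leaves $B$ to the west and one that leaves $B$ to the east, if they are not marked already, and take their outer ends as the anchors. Each anchor has only one neighbor in $B$, so the marked edges still have distinct ends. The cell $q$ is neither in $X$ nor an anchor, so it is not an end of a marked edge. We have defined a core, and $X$ fits it.
\end{proof}

\section{Conclusion}

We have shown that temperature programming can build shapes at full resolution. One tile set assembles every shape that contains a cycle of more than four cells, and it comes within two tiles of every other shape with at least two cells. The only obstruction to assembly by a fixed tile set is that every possible position of the seed lies in a large tree of bridges. Our temperature sequences have optimal length in the worst case; we have not tried to shorten them for shapes of low Kolmogorov complexity.

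Two questions seem especially natural. Theorem~\ref{thm:lower} shows that a shape needs $\Omega(\sqrt{b(X)})$ tile types, while the upper bound in the proof of Theorem~\ref{thm:classification} grows very rapidly with $b(X)$.

\begin{question}
Is the least number of tile types that assemble $X$ in the multiple temperature model bounded by a polynomial in $b(X)$?
\end{question}

The model allows tiles to arrive at and depart from cells that are enclosed by other tiles, and our construction relies on this.

\begin{question}
Which families of shapes can a fixed tile set assemble if tiles must enter and leave the assembly along paths of empty cells in the plane?
\end{question}

\end{document}
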